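\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\msn}{\mathfrak{S}_n}
\newcommand{\md}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp positivity ranges for $(p,q)$-Eulerian polynomials]{The $(p,q)$-Eulerian polynomials: sharp positivity ranges and interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n(x,p,q)$ enumerate the permutations of $n$ letters by excedances, fixed points and cycles. Ma, Ma, Yeh and Yeh showed that it is alternatingly increasing for $p,q\in[0,1]$, and bi-$\gamma$-positive if in addition $p=1$. We find the exact range of both properties for every $n\ge2$, where $p\ge0$ and $q>0$. The first holds if and only if $p^nq^{n-1}\le1$, and the second requires exactly one further explicit inequality. Either property holds for all $n$ if and only if $pq\le1$ and $p^2q\le1$. On the whole of this region we prove that the two parts of the symmetric decomposition are real-rooted and interlace. We also interpret the bi-$\gamma$-coefficients as weighted counts of derangements, and give applications to $1/k$-Eulerian and colored derangement polynomials.
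\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Ma, Ma, Yeh and Yeh~\cite{MMYY}, which locates the modes of a two-parameter family of Eulerian polynomials. We have two goals. One is to find all parameters for which the conclusions of that theorem hold. The other is to strengthen those conclusions from inequalities between coefficients to interlacing of zeros.

A polynomial $f(x)=\sum_{i=0}^df_ix^i$ of degree $d$ is {\it alternatingly increasing} if
$$0\le f_0\le f_d\le f_1\le f_{d-1}\le\cdots\le f_{\lfloor (d+1)/2\rfloor}.$$
There is exactly one way to write $f(x)=a(x)+xb(x)$ with polynomials satisfying $a(x)=x^da(1/x)$ and $b(x)=x^{d-1}b(1/x)$. The pair $(a,b)$ is the {\it symmetric decomposition} of $f$. The polynomial $f$ is alternatingly increasing precisely when $a$ and $b$ are unimodal with nonnegative coefficients, see~\cite{BS}. A symmetric polynomial $\sum_i\gamma_ix^i(1+x)^{m-2i}$ is {\it $\gamma$-positive} if every $\gamma_i$ is nonnegative, and $f$ is {\it bi-$\gamma$-positive} if both $a$ and $b$ are $\gamma$-positive. The numbers $\gamma_i$ belonging to $a$ and $b$ are the {\it bi-$\gamma$-coefficients} of $f$.

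Let $f$ and $g$ be real-rooted, with zeros $x_1\ge x_2\ge\cdots$ and $y_1\ge y_2\ge\cdots$, respectively. We write $g\preceq f$ if $\deg f-\deg g\in\{0,1\}$ and $x_1\ge y_1\ge x_2\ge y_2\ge\cdots$. The zero polynomial counts as real-rooted, and $0\preceq f\preceq0$ for every real-rooted $f$. We call the symmetric decomposition $(a,b)$ {\it interlacing} if $a$ and $b$ are real-rooted with nonnegative coefficients and $b\preceq a$. A symmetric real-rooted polynomial with nonnegative coefficients is $\gamma$-positive, so
$$\text{interlacing decomposition}\ \Longrightarrow\ \text{bi-$\gamma$-positive}\ \Longrightarrow\ \text{alternatingly increasing}.$$
We shall need a criterion of Br\"and\'en and Solus.

\begin{proposition}[{\cite[Section~2.1]{BS}}]\label{propBS}
Let $f$ have degree $d$, and suppose that both parts of its symmetric decomposition have nonnegative coefficients. Then the decomposition is interlacing if and only if $x^df(1/x)\preceq f(x)$.
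\end{proposition}

Let $\msn$ be the symmetric group on $[n]=\{1,\ldots,n\}$. For $\pi\in\msn$, let $\exc(\pi)$ be the number of {\it excedances}, that is, indices $i$ with $\pi(i)>i$. Let $\fix(\pi)$ and $\cyc(\pi)$ be the numbers of fixed points and cycles. The {\it $(p,q)$-Eulerian polynomial} is
$$A_n(x,p,q)=\sum_{\pi\in\msn}x^{\exc(\pi)}p^{\fix(\pi)}q^{\cyc(\pi)}.$$
Its generating function, due to Ksavrelof and Zeng~\cite{KZ}, is
\begin{equation}\label{egf}
\sum_{n\ge0}A_n(x,p,q)\frac{z^n}{n!}=e^{pqz}\left(\frac{1-x}{e^{xz}-xe^z}\right)^q.
\end{equation}
For $n\ge2$ and $q>0$, the polynomial $A_n(x,p,q)$ has degree $n-1$, leading coefficient $q$ and constant term $(pq)^n$. We denote its symmetric decomposition by $(a_n(x),b_n(x))$.

Let $\md_{n,k}$ be the set of derangements in $\msn$ that have $k$ excedances and no index $i$ with $\pi^{-1}(i)<i<\pi(i)$. The case $p=0$ was treated by Shin and Zeng.

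\begin{proposition}[{\cite[Theorem~11]{SZ}}]\label{propSZ}
For $n\ge1$,
$$A_n(x,0,q)=\sum_{k\ge1}\sum_{\pi\in\md_{n,k}}q^{\cyc(\pi)}x^k(1+x)^{n-2k}.$$
\end{proposition}

Here is the result that we improve.

\begin{proposition}[\cite{MMYY}]\label{propMMYY}
If $p,q\in[0,1]$, then $A_n(x,1,q)$ is bi-$\gamma$-positive and $A_n(x,p,q)$ is alternatingly increasing.
\end{proposition}

More is known along the lines $q=1$ and $p=1$. For $q=1$ and $p\in[0,1]$, real-rootedness and interlacing go back to the study of the deranged map by Br\"and\'en and Solus~\cite{BS}. For $p=1$, real-rootedness of $A_n(x,1,q)$ is due to Brenti~\cite{Brenti}, and Ma~\cite{Ma26} has recently obtained sharp interlacing results for linear combinations of these polynomials. For $p=1$ and $q=1/k$, the bi-$\gamma$-coefficients were interpreted in~\cite{MMYY} when $k=2$, and by Yan, Yang and Lin~\cite{YYL} for every positive integer $k$.

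Our first main result decides both properties in Proposition~\ref{propMMYY} for each individual $n$.

\begin{theorem}\label{thmA}
Let $n\ge2$, $p\ge0$ and $q>0$.

$(i)$ The polynomial $A_n(x,p,q)$ is alternatingly increasing if and only if
\begin{equation}\label{cond1}
p^nq^{n-1}\le1.
\end{equation}
This condition is also equivalent to the $\gamma$-positivity of $b_n(x)$.

$(ii)$ The polynomial $A_n(x,p,q)$ is bi-$\gamma$-positive if and only if~\eqref{cond1} holds and
\begin{equation}\label{cond2}
(n-2)p^nq^{n-1}\le\sum_{k=1}^{n-2}\binom nk(pq)^k.
\end{equation}
\end{theorem}

The second main result says that if the weakest of our three properties holds for all $n$, then so does the strongest.

\begin{theorem}\label{thmB}
For $p\ge0$ and $q>0$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $pq\le1$ and $p^2q\le1$;
\item[$(b)$] $A_n(x,p,q)$ has an interlacing symmetric decomposition for all $n\ge2$;
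\item[$(c)$] $A_n(x,p,q)$ is bi-$\gamma$-positive for all $n\ge2$;
\item[$(d)$] $A_n(x,p,q)$ is alternatingly increasing for all $n\ge2$.
\end{itemize}
Under these conditions $A_n(x,p,q)$ is itself real-rooted.
\end{theorem}

The region in $(a)$ contains all $p\in[0,1]$, $q\in(0,1]$, and is unbounded in both directions. Sections~\ref{sec2} and~\ref{sec3} contain the proofs of the two theorems. In Section~\ref{sec4} we interpret the bi-$\gamma$-coefficients for arbitrary $p$ and $q$, and we specialize Theorem~\ref{thmB} to two familiar families. Throughout the paper we put
$$t=pq,$$
so that~\eqref{cond1} reads $t^n\le q$, and $(a)$ reads $t\le1$ and $t^2\le q$.

\section{Proof of Theorem~\ref{thmA}}\label{sec2}

\subsection{Generating functions for the symmetric decomposition}

Let $u$ and $v$ be indeterminates of weights $2$ and $1$. Under the substitution
\begin{equation}\label{subs}
u=x,\qquad v=1+x,
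\end{equation}
a homogeneous polynomial of weight $m$ becomes a symmetric polynomial with center $m/2$, and its coefficients become the $\gamma$-coefficients. For $X\in\mathbb{R}[u,v][[z]]$ we write $X=\sum_mX_mz^m/m!$. In this section a prime denotes $\partial/\partial z$, integrals run from $0$ to $z$, and {\it inequalities are coefficientwise in $u$, $v$ and $z$}.

Define $C$ and $S$ by
\begin{equation}\label{CS}
C'=-uS,\qquad S'=C+vS,\qquad C_0=1,\quad S_0=0.
\end{equation}
Then $C_m$ has weight $m$, $S_m$ has weight $m-1$, and $C\equiv1\pmod u$. Under~\eqref{subs},
$$C=\frac{e^{xz}-xe^z}{1-x},\qquad S=\frac{e^z-e^{xz}}{1-x},\qquad C+S=e^z.$$
Put $T=S/C$, $L=-\log C$ and $K=C^{-q}=e^{qL}$. By~\eqref{CS},
\begin{equation}\label{TLK}
T'=1+vT+uT^2,\qquad L'=uT,\qquad K'=quTK.
\end{equation}
Hence $T\ge0$, $L\ge0$ and $K\ge1+qL$.

The right side of~\eqref{egf} equals $(S(tz)+C(tz))K(z)$. Comparing weights and using the uniqueness of the symmetric decomposition, we obtain, for $n\ge2$,
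\begin{equation}\label{ab}
a_n=\sum_k\binom nkt^kS_kK_{n-k},\qquad ub_n=\sum_k\binom nkt^kC_kK_{n-k}.
\end{equation}
We use~\eqref{ab} to regard $a_n$ and $b_n$ as polynomials in $u$ and $v$. Thus their $\gamma$-positivity means $a_n\ge0$ and $b_n\ge0$.

\begin{lemma}\label{easy}
If $q\ge t^k$ for $2\le k\le n$, then $a_n\ge0$ and $b_n\ge0$.
\end{lemma}
\begin{proof}
Since $L_0=L_1=0$, we have
\begin{equation}\label{factor}
C(tz)K(z)=\exp\Bigl(\sum_{k\ge2}(q-t^k)L_k\frac{z^k}{k!}\Bigr),\qquad S(tz)K(z)=T(tz)\,C(tz)K(z).
\end{equation}
Both series are therefore nonnegative up to order $z^n$.
\end{proof}

Condition~\eqref{cond1} allows some of the numbers $q-t^k$ to be negative, but only when $q<1$. In the next two subsections we assume that $0<q<1$.

\subsection{Auxiliary inequalities}

Set
$$V=ST=CT^2,\qquad E=CT'=S'+uV.$$
Define $W$ by $W''=vW'+uW$, $W_0=0$ and $W_1=1$, so that
$$W_m=\sum_{0\le i\le (m-1)/2}\binom{m-1-i}{i}u^iv^{m-1-2i}.$$
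Since $S''=vS'-uS$, the series $S$ is obtained from $W$ by replacing $u$ with $-u$. In particular, $S\ge-W$.

\begin{lemma}\label{lemV}
We have $E\ge1$, $V\ge0$, $V'\ge T$ and $V''\ge2vV'+2uV$.
\end{lemma}
\begin{proof}
From $C'=-uTC$ and $T''=(v+2uT)T'$ we get $E'=(v+uT)E$. As $E_0=1$, this gives $E\ge1$. It also gives $E_1=v$ and $E''\ge vE'+uE$, whence $E\ge W'\ge-S'$.

Differentiating $V=CT^2$ yields
\begin{equation}\label{Vprime}
V'=2TE-uTV=2S+(2v+uT)V.
\end{equation}
Differentiate the first expression and use $T'V=T^2E$. The result is
$$V''=(2+4vT+uT^2)E+u^2T^2V.$$
Since $V_0=V_1=0$, induction on the power of $z$ shows that $V\ge0$. The same identity then gives $V''\ge T'$, so $V'\ge T$.

Finally, $T'V\ge V$, and $TV'\ge2V$ by~\eqref{Vprime}. Differentiating the second expression in~\eqref{Vprime}, we find
$$V''-2vV'=2S'+uT'V+uTV'\ge2S'+3uV=(S'+E)+2uV\ge2uV.\qedhere$$
\end{proof}

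Now put $Y=SK$, $M=EK$ and $R=uVK$. By Lemma~\ref{lemV}, $M\ge0$ and $R\ge0$. From~\eqref{CS}, \eqref{TLK} and~\eqref{Vprime} we compute
\begin{gather}
SK'=qR,\qquad CK'=quY,\qquad (CK)'=-(1-q)uY,\label{Y0}\\
Y'=CK+vY+qR=M-(1-q)R,\label{Y1}\\
Y''=vY'-(1-q)uY+qR',\qquad R'=2uY+\bigl(2v+(1+q)uT\bigr)R.\label{Y2}
\end{gather}

\begin{lemma}\label{lemY}
We have $Y\ge-W$. If $q\ge1/3$, then $Y\ge0$.
\end{lemma}
\begin{proof}
The initial values are $Y_0=0$ and $Y_1=1$. The two identities in~\eqref{Y2} give $Y''\ge vY'+(3q-1)uY$, and the second assertion follows by induction.

For the first, let $Q=q\int R\ge0$. Lemma~\ref{lemV} gives $V'\ge2vV+2u\int V$. Moreover $K\int V\ge\int VK$, as one sees by differentiating. Hence
$$(VK)'\ge V'K\ge2vVK+2u\int VK,$$
and so $Q''\ge2vQ'+2uQ$. We claim that $-W_m\le Y_m\le W_m+2Q_m$ for all $m$. This is clear for $m=0,1$. By~\eqref{Y2},
$$Y_{m+2}=vY_{m+1}-(1-q)uY_m+Q_{m+2}.$$
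If the claim holds for $m$ and $m+1$, then
\begin{align*}
Y_{m+2}&\ge-vW_{m+1}-u(W_m+2Q_m)+Q_{m+2}\ge-W_{m+2},\\
Y_{m+2}&\le v(W_{m+1}+2Q_{m+1})+uW_m+Q_{m+2}\le W_{m+2}+2Q_{m+2}.\qedhere
\end{align*}
\end{proof}

Let $W_m^*$ be the sum of the terms of $W_m$ that are divisible by $u^2$.

\begin{lemma}\label{lemT}
For $m\ge4$, we have $uT_{m-2}\ge2W_m^*$.
\end{lemma}
\begin{proof}
This holds for $m=4,5$, since $W_4^*=0$, $W_5^*=u^2$ and $T_3=v^2+2u$. For $m\ge4$, equation~\eqref{TLK} gives $T_m\ge vT_{m-1}+2(m-1)uT_{m-2}$ and $T_{m-2}\ge v^{m-3}$. Thus
$$uT_m\ge v(uT_{m-1})+u(uT_{m-2})+2(m-2)u^2v^{m-3}.$$
On the other hand, $W_{m+2}^*=vW_{m+1}^*+uW_m^*+(m-2)u^2v^{m-3}$. The lemma follows by induction.
\end{proof}

\subsection{Expansion in the Bernstein basis}

For $0\le j\le m$, define
$$\alpha_{m,j}=\sum_k\binom jkS_kK_{m-k},\qquad\beta_{m,j}=\sum_k\binom jkC_kK_{m-k}.$$
This is a version with cycle weights of a construction in~\cite{BS}: for $q=1$, the sum $\alpha_{m,j}+\beta_{m,j}$ is the image of $x^{m-j}(1+x)^j$ under the deranged map. Put $w_j=\binom njt^j(1-t)^{n-j}$. Since $\sum_jw_j\binom jk=\binom nkt^k$, we can rewrite~\eqref{ab} as
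\begin{equation}\label{bern}
a_n=\sum_{j=0}^nw_j\alpha_{n,j},\qquad ub_n=\sum_{j=0}^nw_j\beta_{n,j}.
\end{equation}
Pascal's rule and~\eqref{CS} give, for $0\le j<m$,
\begin{equation}\label{pascal}
\alpha_{m,j+1}-\alpha_{m,j}=\beta_{m-1,j}+v\alpha_{m-1,j},\qquad
\beta_{m,j}-\beta_{m,j+1}=u\alpha_{m-1,j}.
\end{equation}
We have $\alpha_{m,0}=0$ and $\alpha_{m,1}=K_{m-1}$. Also $\alpha_{m,j}=(SK^{(m-j)})_j$ and $\beta_{m,j}=(CK^{(m-j)})_j$, so~\eqref{Y0} gives
\begin{equation}\label{ends}
\begin{aligned}
\alpha_{m,m-1}&=qR_{m-1},&\alpha_{m,m}&=Y_m,\\
\beta_{m,m-1}&=quY_{m-1},\qquad&\beta_{m,m}&=-(1-q)uY_{m-1}.
\end{aligned}
\end{equation}
Combining this with~\eqref{pascal} and~\eqref{Y1}, we get, for $m\ge2$,
\begin{equation}\label{betapos}
\beta_{m,m-2}=qu(Y_{m-1}+R_{m-2})=qu(M_{m-2}+qR_{m-2})\ge0.
\end{equation}

\begin{lemma}\label{lemarray}
For $m\ge2$, we have $\alpha_{m,m-1}\ge0$ and
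$$0=\alpha_{m,0}\le\cdots\le\alpha_{m,m-2},\qquad
\beta_{m,0}\ge\cdots\ge\beta_{m,m-2}\ge0.$$
Moreover, $\alpha_{m,j}\ge quT_{m-2}$ for $1\le j\le m-1$.
\end{lemma}
\begin{proof}
The inequalities $\alpha_{m,m-1}\ge0$ and $\beta_{m,m-2}\ge0$ come from~\eqref{ends} and~\eqref{betapos}. The two chains follow by induction on $m$: for $j\le m-3$, the induction hypothesis makes both right sides in~\eqref{pascal} nonnegative. For the last assertion it now suffices to observe that
$$\alpha_{m,1}\ge qL_{m-1}=quT_{m-2},\qquad \alpha_{m,m-1}\ge quV_{m-1}\ge quT_{m-2},$$
where the final step uses $V'\ge T$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
$(i)$ By~\eqref{ab}, $a_n(x)$ is a nonnegative combination of the products $(1+x+\cdots+x^{k-1})K_{n-k}$. Both factors are symmetric and unimodal with nonnegative coefficients. Hence so is each product, and all products have center $(n-1)/2$. Thus $a_n(x)$ is always unimodal with nonnegative coefficients. Consequently, if $b_n(x)$ is $\gamma$-positive, then $A_n(x,p,q)$ is alternatingly increasing. The latter property implies $t^n\le q$, by comparison of the constant term with the leading coefficient.

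It remains to show that $t^n\le q$ implies $b_n\ge0$. Lemma~\ref{easy} applies if $t=0$, $t\ge1$ or $q\ge1$. So assume that $0<t<1$ and $t^n\le q<1$. Then all $w_j$ are positive. Put
$$w=w_0+\cdots+w_{n-2}=1-t^n-nt^{n-1}(1-t).$$
In~\eqref{bern}, replace each $\beta_{n,j}$ with $j\le n-2$ by its lower bound $\beta_{n,n-2}$. Using~\eqref{ends}, \eqref{betapos} and then~\eqref{Y1}, we obtain
\begin{align*}
b_n&\ge qwR_{n-2}+(q-t^n)Y_{n-1}\\
&=(q-t^n)M_{n-2}+\bigl(qw-(q-t^n)(1-q)\bigr)R_{n-2}.
\end{align*}
Since $q^2+t^n\ge2qt^{n/2}$, we have $(q-t^n)(1-q)\le q(1-t^{n/2})^2$. Since $t\mapsto t^{n/2}$ is convex,
$$w-(1-t^{n/2})^2=2t^{n/2}\Bigl(1-t^{n/2}-\frac n2t^{n/2-1}(1-t)\Bigr)\ge0.$$
Hence the multiplier of $R_{n-2}$ is nonnegative, and $b_n\ge0$.

$(ii)$ We have $K_0=1$, $K_1=0$ and $K_m\equiv quv^{m-2}\pmod{u^2}$ for $m\ge2$. So~\eqref{ab} gives
\begin{equation}\label{gamma1}
a_n\equiv t^nv^{n-1}+\Bigl(q\sum_{k=1}^{n-2}\binom nkt^k-(n-2)t^n\Bigr)uv^{n-3}\pmod{u^2},
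\end{equation}
where the second term vanishes for $n=2$. Together with $(i)$, this shows that~\eqref{cond1} and~\eqref{cond2} are necessary.

Conversely, assume both. We must prove $a_n\ge0$, and by Lemma~\ref{easy} we may again suppose that $0<t<1$ and $t^n\le q<1$. If $q\ge1/3$, then every $\alpha_{n,j}$ is nonnegative by Lemmas~\ref{lemY} and~\ref{lemarray}, and we are done.

Let $q<1/3$. In view of~\eqref{gamma1}, only the terms of $a_n$ divisible by $u^2$ need to be examined, so we may take $n\ge5$. Let $a_n^*$ be their sum, and put
$$\omega=w_1+\cdots+w_{n-1}=1-(1-t)^n-t^n.$$
By~\eqref{bern} and Lemmas~\ref{lemY} and~\ref{lemarray}, we have $a_n\ge q\omega uT_{n-2}-t^nW_n$. Lemma~\ref{lemT} then gives
$$a_n^*\ge(2q\omega-t^n)W_n^*.$$
It therefore suffices to check that $2\omega\ge t^n/q$. Let $Z=(1+t)^n-1$. Conditions~\eqref{cond1} and~\eqref{cond2} imply $t^n/q\le\min\{1,Z/3\}$. We also have
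$$(1-t)^n\le\frac1{1+Z},\qquad Z\ge(2^n-1)t^n\ge31t^n.$$
There are two cases.
\begin{itemize}
\item[$(c_1)$] If $Z\le3$, then $\omega\ge Z/4-Z/31>Z/6$.
\item[$(c_2)$] If $Z>3$, then $(1-t)^n$ and $t^n$ are both less than $1/3$, and one of them is at most $1/32$. Hence $\omega>1/2$.
\end{itemize}
In both cases $2\omega\ge t^n/q$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec3}

In the three lemmas of this section we assume that $0<t\le1$ and $q\ge t^2$. We put
$$\delta=t-q\le t(1-t).$$
Inequalities now have their usual meaning, and a prime denotes $\partial/\partial\theta$.

We join $A_n(x,p,q)$ to its reversal by a one-parameter family. Define $P_n(\theta,\tau)$ by
$$\Phi=\sum_{n\ge0}P_n(\theta,\tau)\frac{z^n}{n!}=e^{(\delta\theta-\tau)z}(1-\theta+\theta e^{-z})^{-q}.$$
This series is invariant under $(\theta,\tau,z)\mapsto(1-\theta,t-\tau,-z)$. Comparing it with~\eqref{egf} and then using this symmetry, we get
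\begin{equation}\label{PA}
P_n(\theta,t)=(\theta-1)^nA_n\Bigl(\frac{\theta}{\theta-1},p,q\Bigr),\qquad
P_n(\theta,0)=\theta^nA_n\Bigl(\frac{\theta-1}{\theta},p,q\Bigr).
\end{equation}
Directly from the definition,
\begin{equation}\label{Pends}
P_n(0,\tau)=(-\tau)^n,\qquad P_n(1,\tau)=(t-\tau)^n,\qquad\frac{\partial P_n}{\partial\tau}=-nP_{n-1}.
\end{equation}
Logarithmic differentiation shows that $\partial\Phi/\partial z=(t\theta-\tau)\Phi-\theta(1-\theta)(\Phi'-\delta z\Phi)$. Thus $P_0=1$, $P_1=t\theta-\tau$ and
\begin{equation}\label{Prec}
P_{n+1}=(t\theta-\tau)P_n-\theta(1-\theta)\bigl(P_n'-n\delta P_{n-1}\bigr).
\end{equation}
It follows that $P_n$ has degree at most $n$ in $\theta$. Its coefficient $\ell_n$ of $\theta^n$ does not depend on $\tau$, since
$$\ell_0=1,\qquad\ell_1=t,\qquad\ell_{n+1}=(n+t)\ell_n-n\delta\ell_{n-1}.$$

When $\delta\le0$, real-rootedness of $P_n$ for $0<\tau<t$ follows from the standard method of sign alternation, see~\cite{LW}. When $\delta=0$, the recurrence is given by a first-order operator, and such operators are studied by means of residues in~\cite{Ma26}. When $\delta>0$, that is, $p>1$, the last two terms in~\eqref{Prec} work against each other. The next lemma controls this.

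\begin{lemma}\label{lemres}
All the numbers $\ell_n$ are positive. Let $n\ge1$ and $c>0$, and let $H$ and $h$ be real polynomials with leading terms $c\ell_n\theta^n$ and $c\ell_{n-1}\theta^{n-1}$. Suppose that $H$ has $n$ distinct real zeros and that $h(\xi)/H'(\xi)\ge0$ at every zero $\xi$ of $H$. Then, at each of these zeros,
$$1-n\delta\frac{h(\xi)}{H'(\xi)}\ge t.$$
\end{lemma}
\begin{proof}
We first show by induction that
\begin{equation}\label{ell}
\ell_n>0\qquad\text{and}\qquad n\delta\ell_{n-1}\le(1-t)\ell_n.
\end{equation}
For $n=1$ this says $t>0$ and $\delta\le t(1-t)$. If it holds for $n$, then
$$\ell_{n+1}\ge(n+2t-1)\ell_n\ge(n+1)t\ell_n>0,$$
because $(n-1)(1-t)\ge0$. Multiplying by $1-t$ gives $(1-t)\ell_{n+1}\ge(n+1)\delta\ell_n$.

The numbers $h(\xi)/H'(\xi)$ are the residues of $h/H$, so their sum is $\ell_{n-1}/\ell_n$. As they are nonnegative, each is at most $\ell_{n-1}/\ell_n$. For $\delta>0$ the assertion now follows from~\eqref{ell}, and for $\delta\le0$ it follows from $t\le1$.
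\end{proof}

\begin{lemma}\label{lemzeros}
For $0<\tau<t$ and $n\ge1$, the polynomial $P_n(\theta,\tau)$ has $n$ simple zeros $r_{n,1}(\tau)<\cdots<r_{n,n}(\tau)$ in $(0,1)$. They are strictly increasing functions of $\tau$, and
\begin{equation}\label{consec}
r_{n+1,i}(\tau)<r_{n,i}(\tau)<r_{n+1,i+1}(\tau)\qquad(1\le i\le n).
\end{equation}
\end{lemma}
\begin{proof}
We prove by induction that $P_n$ has $n$ simple zeros in $(0,1)$, and that $P_{n-1}/P_n'>0$ at each of them. The case $n=1$ is clear. Assume the statement for $n$. By~\eqref{Prec} and Lemma~\ref{lemres}, the sign of $P_{n+1}$ at $r_{n,i}$ is opposite to that of $P_n'$, so it is $(-1)^{n+1-i}$. By~\eqref{Pends}, the signs of $P_{n+1}$ at $0$ and $1$ are $(-1)^{n+1}$ and $+1$. Hence $P_{n+1}$ has $n+1$ simple zeros in $(0,1)$, and they satisfy~\eqref{consec}. At $r_{n+1,i}$ both $P_n$ and $P_{n+1}'$ have sign $(-1)^{n+1-i}$, which completes the induction.

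By~\eqref{Pends} and the implicit function theorem, $dr_{n,i}/d\tau$ is the value of $nP_{n-1}/P_n'$ at $r_{n,i}$. It is therefore positive.
\end{proof}

The main step is to show that, as $\tau$ increases, no zero reaches the starting position of the next one. Fix $0<\tau_1<\tau_2<t$ and write
$$G_n=P_n(\theta,\tau_1),\qquad F_n=P_n(\theta,\tau_2),\qquad g_{n,i}=r_{n,i}(\tau_1),\qquad f_{n,i}=r_{n,i}(\tau_2).$$
By Lemma~\ref{lemzeros}, the open intervals $I_{n,i}=(g_{n,i},f_{n,i})$ are nonempty.

\begin{lemma}\label{lemmain}
For every $n\ge0$ the following hold:
\begin{itemize}
\item[$(i)$] $f_{n,i}<g_{n,i+1}$ for $1\le i<n$;
\item[$(ii)$] $G_{n+1}/G_n<F_{n+1}/F_n$ on $I_{n,i}$ for $1\le i\le n$.
\end{itemize}
\end{lemma}
\begin{proof}
Observe that $(i)$ implies
\begin{equation}\label{signs}
(-1)^{n-i}G_n>0>(-1)^{n-i}F_n\quad\text{on }I_{n,i}.
\end{equation}
Both statements are vacuous for $n=0$. Let $n\ge1$ and assume them for $n-1$.

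To prove $(i)$, suppose that $g_{n,i+1}\le f_{n,i}$ for some $i<n$, and put $\xi=f_{n,i}$. By~\eqref{consec},
$$g_{n-1,i}<g_{n,i+1}\le\xi<f_{n-1,i},$$
so $\xi\in I_{n-1,i}$. If $i+2\le n$, then also $\xi<g_{n-1,i+1}<g_{n,i+2}$. Thus each of $G_n$ and $G_{n-1}$ has exactly $n-1-i$ zeros greater than $\xi$. It follows that
$$\frac{G_n(\xi)}{G_{n-1}(\xi)}\ge0=\frac{F_n(\xi)}{F_{n-1}(\xi)},$$
contrary to $(ii)$ for $n-1$. This proves $(i)$.

To prove $(ii)$, take $\xi\in I_{n,i}$ and set
$$\lambda=-\frac{F_n(\xi)}{G_n(\xi)}>0,\qquad H=F_n+\lambda G_n,\qquad h=F_{n-1}+\lambda G_{n-1}.$$
By $(i)$, the polynomial $H$ has opposite signs at the two ends of each $I_{n,j}$. So it has one simple zero $\xi_j$ in each $I_{n,j}$, and no other zeros. Here $\xi_i=\xi$, and $H'(\xi_j)$ has sign $(-1)^{n-j}$. At every $\xi_j$ we have $F_n=-\lambda G_n$, and therefore
\begin{equation}\label{pencil}
\frac{h}{\lambda G_n}=\frac{G_{n-1}}{G_n}-\frac{F_{n-1}}{F_n},\qquad
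\frac{H'}{\lambda G_n}=\frac{G_n'}{G_n}-\frac{F_n'}{F_n}.
\end{equation}
We claim that $(-1)^{n-j}h(\xi_j)\ge0$ for all $j$. There are two cases.
\begin{itemize}
\item[$(c_1)$] Suppose that $\xi_j$ lies in some $I_{n-1,k}$. By~\eqref{signs} for $n$ and $n-1$, the quotients $G_n/G_{n-1}$ and $F_n/F_{n-1}$ are nonzero and of the same sign at $\xi_j$. The first is the smaller, by $(ii)$ for $n-1$. Taking reciprocals and using~\eqref{pencil}, we see that $h(\xi_j)$ has the sign of $G_n(\xi_j)$, namely $(-1)^{n-j}$.
\item[$(c_2)$] Suppose that $\xi_j$ lies in no $I_{n-1,k}$. By~\eqref{consec} we have $g_{n-1,j-1}<\xi_j<f_{n-1,j}$, and hence $f_{n-1,j-1}\le\xi_j\le g_{n-1,j}$. (The lower bounds are omitted if $j=1$, and the upper bounds if $j=n$.) Thus $(-1)^{n-j}F_{n-1}(\xi_j)$ and $(-1)^{n-j}G_{n-1}(\xi_j)$ are both nonnegative, and so is $(-1)^{n-j}h(\xi_j)$.
\end{itemize}
The claim shows that Lemma~\ref{lemres} applies to $H$ and $h$, with $c=1+\lambda$.

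Next, let $\Lambda$ be the value of $G_n'/G_n-F_n'/F_n$ at $\xi$. Then
$$\Lambda=\frac1{\xi-g_{n,1}}+\frac1{f_{n,n}-\xi}+\sum_{j=1}^{n-1}\frac{g_{n,j+1}-f_{n,j}}{(\xi-g_{n,j+1})(\xi-f_{n,j})}.$$
By $(i)$, every term of the sum is positive, because $\xi\notin[f_{n,j},g_{n,j+1}]$. Since $0<g_{n,1}<\xi<f_{n,n}<1$, we get $\Lambda\ge1/\xi+1/(1-\xi)$, that is, $\xi(1-\xi)\Lambda\ge1$. Now~\eqref{Prec}, \eqref{pencil} and Lemma~\ref{lemres} give
\begin{align*}
\frac{G_{n+1}(\xi)}{G_n(\xi)}-\frac{F_{n+1}(\xi)}{F_n(\xi)}
&=\tau_2-\tau_1-\xi(1-\xi)\Lambda\Bigl(1-n\delta\frac{h(\xi)}{H'(\xi)}\Bigr)\\
&\le\tau_2-\tau_1-t<0.
\end{align*}
This proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The implications $(b)\Rightarrow(c)\Rightarrow(d)$ were recalled in the introduction. If $(d)$ holds, then $t^n\le q$ for all $n\ge2$. Hence $t^2\le q$ and $t\le1$, which is $(a)$.

Assume $(a)$ and let $n\ge2$. By Lemma~\ref{easy}, $a_n(x)$ and $b_n(x)$ have nonnegative coefficients. Suppose first that $t>0$. Let $\tau_1\to0$ and $\tau_2\to t$ in Lemmas~\ref{lemzeros} and~\ref{lemmain}. The leading coefficient $\ell_n$ is fixed, so the zeros converge. Thus the zeros $g_i$ of $P_n(\theta,0)$ and $f_i$ of $P_n(\theta,t)$ are real, and
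$$0=g_1\le f_1\le g_2\le\cdots\le f_{n-1}\le g_n\le f_n=1,$$
where the two equalities come from~\eqref{Pends}.

Both $A_n(x,p,q)$ and $x^{n-1}A_n(1/x,p,q)$ have degree $n-1$ and a nonzero constant term. So~\eqref{PA} shows that $f_1,\ldots,f_{n-1}$ and $g_2,\ldots,g_n$ lie in $(0,1)$. It also shows that the decreasing map $\theta\mapsto\theta/(\theta-1)$ sends these two lists to the zeros of the first and the second polynomial, respectively. Therefore $A_n(x,p,q)$ is real-rooted and
$$x^{n-1}A_n(1/x,p,q)\preceq A_n(x,p,q).$$
Proposition~\ref{propBS} now gives $(b)$.

If $t=0$, then $a_n(x)=0$ and $xb_n(x)=A_n(x,0,q)$. The latter is the limit, as $p\to0^+$, of the real-rooted polynomials $A_n(x,p,q)$. Hence it is real-rooted, and $(b)$ holds in this case too.
\end{proof}

\section{The bi-$\gamma$-coefficients and some applications}\label{sec4}

\subsection{A combinatorial interpretation}

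The factorization~\eqref{factor} shows that the derangements in Proposition~\ref{propSZ} also describe the bi-$\gamma$-coefficients of $A_n(x,p,q)$. Only the weights of the cycles have to be changed. Write $|c|$ for the length of a cycle $c$. For $\pi\in\md_{n+1,k}$, let $c_0$ be the cycle containing $n+1$.

\begin{theorem}\label{thmC}
For $n\ge2$, $p\ge0$ and $q>0$, we have
\begin{align*}
a_n(x)&=\sum_{k\ge1}\ \sum_{\pi\in\md_{n+1,k}}t^{|c_0|-1}\prod_{c\ne c_0}\bigl(q-t^{|c|}\bigr)\;x^{k-1}(1+x)^{n+1-2k},\\
b_n(x)&=\sum_{k\ge1}\ \sum_{\pi\in\md_{n,k}}\ \prod_c\bigl(q-t^{|c|}\bigr)\;x^{k-1}(1+x)^{n-2k},
\end{align*}
where the products run over cycles of $\pi$. All weights are nonnegative in the region of Theorem~\ref{thmB}.
\end{theorem}
\begin{proof}
The series $K=e^{qL}$ generates the polynomials $A_m(x,0,q)$. Taking the coefficient of $q$ in Proposition~\ref{propSZ}, we see that the coefficient of $u^kv^{m-2k}$ in $L_m$ counts the elements of $\md_{m,k}$ with one cycle. The number of excedances is additive over cycles. Whether an index is an excedance, or satisfies $\pi^{-1}(i)<i<\pi(i)$, depends only on the relative order of the letters in its cycle. So the exponential formula, applied to the first identity in~\eqref{factor}, gives the expression for $b_n(x)$.

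By~\eqref{TLK} and~\eqref{factor}, $uS(tz)K(z)=L'(tz)\,C(tz)K(z)$, where $L'=\partial L/\partial z$. The coefficient of $z^m/m!$ in $L'(tz)$ is $t^mL_{m+1}$. This enumerates the cycles $c_0$ formed by $n+1$ and $m$ given letters, with the extra weight $t^{|c_0|-1}$. The product formula then gives the expression for $a_n(x)$.
\end{proof}

\begin{example}
We have $\md_{3,1}=\{(1,3,2)\}$ and $\md_{4,1}=\{(1,4,3,2)\}$. The set $\md_{4,2}$ consists of $(1,3,2,4)$, $(1,4,2,3)$ and the three products of two disjoint transpositions. Hence
$$a_3(x)=t^3(1+x)^2+\bigl(2t^3+3t(q-t^2)\bigr)x,\qquad b_3(x)=(q-t^3)(1+x).$$
For $t=q=1/2$ this gives $8a_3(x)=(1+x)^2+5x$ and $8b_3(x)=3(1+x)$, in agreement with~\cite{MMYY}.
\end{example}

\subsection{The $1/k$-Eulerian and colored derangement polynomials}

The {\it $1/k$-Eulerian polynomials} of Savage and Viswanathan~\cite{SV} are $k^nA_n(x,1,1/k)$. The case $p=1$ of Theorem~\ref{thmB} strengthens their bi-$\gamma$-positivity.

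\begin{corollary}
For $n\ge2$ and real $k\ge1$, the $n$th $1/k$-Eulerian polynomial has an interlacing symmetric decomposition.
\end{corollary}

An {\it $r$-colored derangement} is a permutation $\pi\in\msn$ with a color from $\{0,\ldots,r-1\}$ assigned to each index, such that no fixed point has color $0$. Its excedances are the indices $i$ with $\pi(i)\ge i$. Let $d_{n,r}(x,q)$ enumerate these objects by excedances and cycles. Summing over the colors and inverting $\pi$ gives the identity
$$d_{n,r}(x,q)=r^nx^nA_n\Bigl(\frac1x,\frac{r-1}{r},q\Bigr)$$
of~\cite{MMYY}, where $d_{n,r}(x,q)$ is shown to be alternatingly increasing for $0\le q\le1$. For $q=1$, it is bi-$\gamma$-positive by~\cite{Ath} and has an interlacing symmetric decomposition by~\cite{BS}.

\begin{corollary}
Let $r\ge2$ and $q>0$. If $q\le r/(r-1)$, then $d_{n,r}(x,q)$ has an interlacing symmetric decomposition for all $n\ge2$. If $q>r/(r-1)$, then it is alternatingly increasing for only finitely many $n$.
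\end{corollary}
\begin{proof}
Take $p=(r-1)/r$. Then $d_{n,r}(x,q)$ has degree $n$ and symmetric decomposition $(r^nxb_n,\,r^na_n)$. For polynomials with nonnegative coefficients, $b_n\preceq a_n$ implies $a_n\preceq xb_n$. So the first assertion follows from Theorem~\ref{thmB}. If $q>r/(r-1)$, then $t>1$. For large $n$ the leading coefficient $r^nt^n$ then exceeds the coefficient $r^nq$ of $x$.
\end{proof}

\section{Concluding remarks}

The three properties in Theorem~\ref{thmB} are equivalent when imposed for all $n$, but they differ for a single $n$. The polynomial
$$64A_3(x,16,1/64)=1+\tfrac74x+x^2$$
is alternatingly increasing and is not bi-$\gamma$-positive. The polynomial
$$\tfrac1{16}A_4(x,1/8,16)=\bigl((1+x)^3+30x(1+x)\bigr)+x\cdot27x$$
is bi-$\gamma$-positive, and its symmetric decomposition is not interlacing. Theorem~\ref{thmA} describes the two weaker properties completely for each $n$. We have not determined, for a fixed $n$, which points outside the region of Theorem~\ref{thmB} give an interlacing decomposition.

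\end{document}
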